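\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,bbm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theoremm}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Mat{\operatorname{Mat}}
\def\Der{\operatorname{Der}}
\def\Spec{\operatorname{Spec}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\gr{\operatorname{gr}}
\def\ind{\operatorname{ind}}
\def\k{{\mathbbm k}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\G{{\mathcal G}}
\def\cZ{{\mathcal Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
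\def\n{{\mathfrak n}}
\def\m{{\mathfrak m}}
\def\s{{\mathfrak s}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\gl{\mathfrak{gl}}
\def\fsp{\mathfrak{sp}}

\title[Modality and the centre of the reduced enveloping algebra]{Coadjoint modality and the centre of the reduced enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be any unimodular restricted subalgebra of $\gl_N$, in characteristic $p$ large with respect to $N$. We determine the order of magnitude of the centre of every reduced enveloping algebra $U_\chi(\g)$. Its dimension lies between $p^{m(\chi)}$ and $Cp^{m(\chi)}$, where $m(\chi)$ is the modality of the coadjoint action near $\chi$ and $C$ depends only on $N$. We also show that the centre of $U(\g)$ maps onto the centre of $U_\chi(\g)$ exactly when $\chi$ is regular, which for reductive $\g$ is due to Mirkovi\'c--Rumynin and Topley. A surjectivity criterion and an explicit upper bound are proved for all unimodular restricted Lie algebras in every characteristic.
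\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic $p>0$ and let $\g$ be a restricted Lie algebra of dimension $n$ over $\k$. Every simple $\g$-module factors through one of the reduced enveloping algebras $U_\chi(\g)$, $\chi\in\g^*$. We write $Z_\chi(\g)$ for the centre of $U_\chi(\g)$ and
$$\varphi_\chi : Z(\g)\longrightarrow Z_\chi(\g)$$
for the natural map from the centre of $U(\g)$. This article is about two questions: when is $\varphi_\chi$ surjective, and how large is $Z_\chi(\g)$ when it is not?

For the Lie algebra of a reductive group in very good odd characteristic the first question has been answered. Mirkovi\'c and Rumynin \cite{MR} proved surjectivity for regular $\chi$, Premet disproved it for $\chi=0$ \cite[\S 3.17]{BG}, and Topley \cite{To} disproved it for every non-regular $\chi$. Topley also drew attention to the problem of understanding the cokernel. The second question has mainly been studied for the small quantum group, which is the analogue of $U_0(\g)$ for semisimple $\g$. There one has a description by coherent cohomology \cite{BL}, conjectural dimension formulas \cite{LQ} and a lower bound \cite{BBSV}. All of this work depends on the structure of reductive groups. We shall see that, for a far larger class of Lie algebras, both the surjectivity of $\varphi_\chi$ and the order of magnitude of $Z_\chi(\g)$ are governed by the dimensions of the coadjoint stabilisers.

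Let $\g_\chi$ be the radical of the alternating form $B_\chi(x,y)=\chi([x,y])$ and put $d(\chi)=\frac12(n-\dim\g_\chi)$. The least value of $\dim \g_\chi$ is the index $\ind\g$, and $\chi$ is regular if it attains this value. For an irreducible closed set $Y\subseteq\g^*$ let $d(Y)$ be the largest value of $d$ on $Y$. The \emph{modality at $\chi$} is
\begin{equation}\label{modality}
m(\chi):=\max\{\dim Y-2d(Y) : Y\subseteq \g^* \text{ irreducible and closed},\ \chi\in Y\}.
\end{equation}
It counts the parameters in the largest family of coadjoint orbits having $\chi$ in its closure. We have $\ind\g\le m(\chi)\le m(0)$, and $m(\chi)=\ind\g$ for regular $\chi$. Recall that $\g$ is unimodular if $\tr\ad x=0$ for all $x\in\g$. Reductive, perfect and nilpotent Lie algebras are unimodular. Our main result reads as follows.

\begin{Theoremm}
For every $N$ there are constants $p_0$ and $C$ with the following property. If $p>p_0$, if $\g\subseteq\gl_N(\k)$ is a unimodular restricted subalgebra and if $\chi\in\g^*$, then:
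\begin{enumerate}
\item $p^{m(\chi)}\le \dim Z_\chi(\g)\le C\,p^{m(\chi)}$;
\item $\dim\varphi_\chi(Z(\g))\le p^{\ind\g}$, and $\varphi_\chi$ is surjective if and only if $\chi$ is regular.
\end{enumerate}
Without unimodularity, the bounds in \textup{(1)} hold for the cocentre $U_\chi(\g)/[U_\chi(\g),U_\chi(\g)]$.
\end{Theoremm}

The class of restricted subalgebras of $\gl_N$ contains the Lie algebras of all closed subgroup schemes of $GL_N$. For generic $\chi$, the equality of the dimension of the cocentre with $p^{\ind\g}$ is a reformulation of the first Kac--Weisfeiler conjecture, which Martin, Stewart and Topley \cite{MST} proved for this class. Part (1) may be seen as an extension of that statement to all $p$-characters. It shows that the image of $\varphi_\chi$ is negligible whenever $m(\chi)>\ind\g$. For strictly upper triangular matrices, for example, the index is $\lfloor N/2\rfloor$ while $m(0)$ grows quadratically in $N$.

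Two of our results need no hypothesis on $p$. For any unimodular restricted Lie algebra, $\varphi_\chi$ is surjective if and only if all simple $U_\chi(\g)$-modules have the largest dimension possible for a simple $\g$-module (Theorem~\ref{criterion}). Furthermore $\dim Z_\chi(\g)\le 2^{n-m(0)}p^{m(0)}$ for all $\chi$ (Proposition~\ref{burnside}). Under the hypotheses of the main theorem, the restricted enveloping algebra therefore satisfies
$$p^{m(0)}\le\dim Z_0(\g)\le 2^{n-m(0)}p^{m(0)}.$$
We do not compute the exact dimension of $Z_\chi(\g)$, and our proof does not give values for $p_0$ and $C$. Already for Lie algebras of nilpotency class two the exact dimension is the value of a Hilbert--Kunz function (Remark~\ref{HK}). Neither unimodularity nor the condition on $p$ can be dropped (Remark~\ref{sharp}).

The proof is based on the cocentre of $U(\g)$, viewed as a module over the $p$-centre. For unimodular $\g$, its number of generators at $\chi$ is $\dim Z_\chi(\g)$, and the rank of its largest free summand at $\chi$ is $\dim\varphi_\chi(Z(\g))$. Thus it plays the part of the Frobenius pushforward in the work of Kunz \cite{Ku} and Monsky \cite{Mo}. We detect torsion in this module by means of idempotents. The lower bound comes from comparing the growth of a prime quotient of $U(\g)$ with its PI degree. The upper bound is harder, because the PBW filtration forgets $\chi$ and so only sees $m(0)$. Instead we use an approximate logarithm to compare the cocentre with a fibre of a module over the Weyl algebra defined in characteristic zero. We then bound such fibres in terms of the local dimension of the support modulo $p$.

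Section~\ref{notations} sets up the duality between centre and cocentre, and Section~\ref{allp} contains the two results valid in every characteristic. The lower bound is proved in Section~\ref{lower} and the upper bound in Section~\ref{upper}. The last section deduces the main theorem and discusses its hypotheses.

\section{Notations and preliminaries}\label{notations}

Fix a basis $x_1,\dots,x_n$ of $\g$. The rule $x\mapsto x^p-x^{[p]}$ extends to a $p$-semilinear ring isomorphism $\xi$ from $S(\g)=\k[\g^*]$ onto the $p$-centre $Z_p(\g)$. The algebra $U(\g)$ is free over $Z_p(\g)$ on the reduced monomials $x_1^{a_1}\cdots x_n^{a_n}$, $0\le a_i<p$. Let $I_\chi$ be the image under $\xi$ of the maximal ideal of $\chi$, so that $U_\chi(\g)=U(\g)/I_\chi U(\g)$. For the PBW filtration we have
$$\gr U_\chi(\g)=\overline S:=S(\g)/(x_1^p,\dots,x_n^p).$$
We keep the notation $U_\chi(\h)$ when $\h$ is a restricted subalgebra, or a quotient on which $\chi$ is defined.

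Let $M(\g)$ be the maximal dimension of a simple $\g$-module. We use the following classical facts.
\begin{enumerate}
\item[(Z1)] $Z(\g)$ is a normal domain, finite over $Z_p(\g)$, and the division ring of fractions of $U(\g)$ has dimension $M(\g)^2$ over its centre. In particular $M(\g)$ is a power of $p$ \cite{Za}.
\item[(Z2)] $U(\g)$ is Azumaya at a maximal ideal $\m$ of $Z(\g)$ if and only if a simple module killed by $\m$ has dimension $M(\g)$ \cite[Proposition~3.1]{BGl}.
\end{enumerate}

The \emph{commuting scheme} $X\subseteq\g\times\g^*$ is defined by the $n$ quadrics $q_i(y,\eta)=\eta([x_i,y])$. Its points are the pairs $(y,\eta)$ with $y\in\g_\eta$.

\begin{Lemma}\label{commuting}
The dimension of $X$ at $(0,\chi)$ is $n+m(\chi)$. The maximum in \eqref{modality} is attained by a cone.
\end{Lemma}
\begin{proof}
Let $Y\ni\chi$ be irreducible and closed. Over a dense open subset of $Y$ the stabilisers form a vector bundle of rank $n-2d(Y)$, whose closure in $X$ contains $(0,\chi)$. Conversely, a component of $X$ through $(0,\chi)$ dominates some such $Y$, with general fibre of dimension at most $n-2d(Y)$. For the second claim, enlarge $Y$ to a component of the closed cone $\{\eta: d(\eta)\le d(Y)\}$.
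\end{proof}

We denote the cocentres by
$$H(\g):=U(\g)/[U(\g),U(\g)],\qquad H_\chi(\g):=U_\chi(\g)/[U_\chi(\g),U_\chi(\g)].$$
Both commutator spaces are spanned by the elements $[u,x_i]$. The $Z_p(\g)$-module $H(\g)$ is finitely generated and its fibre at $I_\chi$ is $H_\chi(\g)$. The reduced trace identifies the cocentre of a central simple algebra with its centre, so by (Z1) the rank of $H(\g)$ is $p^n/M(\g)^2$.

The next lemma is a relative form of the fact that $U_\chi(\g)$ is a symmetric algebra for unimodular $\g$ \cite{FP}.

\begin{Lemma}\label{duality}
Let $\g$ be unimodular. There are isomorphisms
$$Z(\g)\cong\Hom_{Z_p(\g)}(H(\g),Z_p(\g)),\qquad Z_\chi(\g)\cong H_\chi(\g)^*$$
under which $\varphi_\chi$ is reduction modulo $I_\chi$.
\end{Lemma}
\begin{proof}
Let $\Phi:U(\g)\to Z_p(\g)$ be the coefficient of $x_1^{p-1}\cdots x_n^{p-1}$. Modulo $I_\chi$ it is the projection of $U_\chi(\g)$ onto the top graded piece of $\overline S$. This piece is the socle of $\overline S$, so the pairing $(u,v)\mapsto\Phi(uv)$ is non-degenerate modulo every $I_\chi$. Hence it is perfect over $Z_p(\g)$.

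An element $x\in\g$ acts on the top piece by $(p-1)\tr\ad x=0$. Therefore $\Phi$ kills commutators modulo every $I_\chi$, and so $\Phi(uv)=\Phi(vu)$. It follows that $\Phi(z[u,v])=\Phi([z,u]v)$. Thus $z$ is central if and only if the functional $\Phi(z\,\cdot\,)$ kills commutators, both in $U(\g)$ and in $U_\chi(\g)$.
\end{proof}

\begin{Corollary}\label{freerank}
Let $\g$ be unimodular. Then $\dim\varphi_\chi(Z(\g))\le p^n/M(\g)^2$, and $\varphi_\chi$ is surjective if and only if the localisation of $H(\g)$ at $I_\chi$ is free.
\end{Corollary}
\begin{proof}
Let $R$ and $H$ be the localisations of $Z_p(\g)$ and $H(\g)$ at $I_\chi$. By Nakayama's lemma, maps $f_1,\dots,f_a:H\to R$ are linearly independent modulo $I_\chi$ if and only if $(f_i):H\to R^a$ is surjective, in which case it splits. So $\dim\varphi_\chi(Z(\g))$ is the largest rank of a free summand of $H$. This is at most the rank of $H$, and it equals $\dim H/I_\chi H$ exactly when $H$ is free.
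\end{proof}

\section{Two results in arbitrary characteristic}\label{allp}

In this section there is no restriction on $p$.

\begin{Theorem}\label{criterion}
Let $\g$ be unimodular. Then $\varphi_\chi$ is surjective if and only if every simple $U_\chi(\g)$-module has dimension $M(\g)$.
\end{Theorem}
\begin{proof}
Suppose that every simple $U_\chi(\g)$-module has dimension $M(\g)$. By (Z2), $U(\g)$ is Azumaya at every maximal ideal of $Z(\g)$ containing $I_\chi$. Then $U_\chi(\g)$ is an Azumaya algebra over $Z(\g)/I_\chi Z(\g)$, so this ring is its centre.

Conversely, suppose that $\varphi_\chi$ is surjective. Let $\widehat R$ be the completion of $Z_p(\g)$ at $I_\chi$, with fraction field $\widehat K$. We have $U(\g)\otimes\widehat R=\prod_\m \widehat U_\m$, where $\m$ runs over the maximal ideals of $Z(\g)$ containing $I_\chi$. Fix one factor $\widehat U=\widehat U_\m$. By Corollary~\ref{freerank} its cocentre is a free $\widehat R$-module, so it embeds in the cocentre of $Q:=\widehat U\otimes\widehat K$. The completion of the normal affine algebra $Z(\g)$ at $\m$ is a domain. Hence $Q$ is a central simple algebra of degree $M(\g)$ over a field. We conclude that
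\begin{equation}\label{trd}
\text{every element of $\widehat U$ with reduced trace zero lies in $[\widehat U,\widehat U]$.}
\end{equation}

Let $V_1,\dots,V_t$ be the simple $\widehat U$-modules. By lifting idempotents we find $e_1,\dots,e_t\in\widehat U$ with $\dim e_iV_j=\delta_{ij}$ and $\widehat U\cong\bigoplus_i(\widehat Ue_i)^{\dim V_i}$ as left modules. Let $r_i$ be the rank of the idempotent matrix $e_i$ after extending scalars to split $Q$. The reduced trace of $e_i$ is the class of $r_i$ in $\F_p$, and
$$\sum_{i=1}^t r_i\dim V_i=M(\g).$$
Taking traces on the $V_j$ shows that the $e_i$ are linearly independent over $\k$ modulo $[\widehat U,\widehat U]$. By \eqref{trd}, the classes of $r_1,\dots,r_t$ in $\F_p$ are linearly independent over $\F_p$. So $t=1$ and $p\nmid r_1$. As $M(\g)$ is a power of $p$, we get $r_1=1$ and $\dim V_1=M(\g)$. Every simple $U_\chi(\g)$-module belongs to one of the factors $\widehat U_\m$, so the proof is complete.
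\end{proof}

The class number of a finite group is the number of commuting pairs divided by the order of the group. Here is an analogous inequality.

\begin{Proposition}\label{burnside}
Let $\g$ be any restricted Lie algebra and put $m=m(0)$. Let $\m^{[p]}\subseteq\k[X]$ be the ideal generated by the $p$th powers of the linear functions. For all $\chi\in\g^*$,
$$\dim H_\chi(\g)\ \le\ p^{-n}\dim \k[X]/\m^{[p]}\ \le\ 2^{n-m}p^m.$$
\end{Proposition}
\begin{proof}
The PBW filtration gives $\dim H_\chi(\g)\le\dim\overline S/\g\overline S$. The algebra $\End_\k\overline S$ is generated by the $x_j$ and the $\partial/\partial x_j$. Filter it by total degree in these generators. The associated graded algebra is $\k[\g\times\g^*]$ modulo the $p$th powers of the variables, and the symbol of $\ad x_i=\sum_j[x_i,x_j]\,\partial/\partial x_j$ is $q_i$. The quotient of $\End_\k\overline S$ by the right ideal generated by the $\ad x_i$ is $\Hom_\k(\overline S,\overline S/\g\overline S)$. This proves the first inequality.

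By Lemma~\ref{commuting} the graded ring $\k[X]$ has dimension $n+m$. Choose a system of parameters $w_1,\dots,w_{n+m}$ consisting of linear forms. Then $\k[X]/(w_i)$ is an Artinian quotient of a polynomial ring in $n-m$ variables by an ideal generated by quadrics. Such an ideal contains a regular sequence of $n-m$ quadrics, so the quotient has dimension at most $2^{n-m}$. Hence $\k[X]$ is generated over $\k[w_1,\dots,w_{n+m}]$ by $2^{n-m}$ elements, and $\dim\k[X]/(w_i^p)\le 2^{n-m}p^{n+m}$.
\end{proof}

\begin{Remark}\label{HK}
Suppose that $[\g,\g]$ is central, that the $p$-mapping is zero and that $\chi=0$. Then the first inequality is an equality. Indeed, choose the basis of $\g$ to contain a basis of $[\g,\g]$. The reduced monomials identify the $\g$-modules $U_0(\g)$ and $\overline S$. Now $\overline S$ is free of rank one over the truncated polynomial ring generated by $[\g,\g]$ and the partial derivatives in the remaining variables. The $q_i$ involve only these $n$ generators, which gives the claim. So $p^n\dim Z_0(\g)$ is the value at $p$ of the Hilbert--Kunz function of $X$ at the origin.
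\end{Remark}

\section{Small modules and the lower bound}\label{lower}

From now on we work with subalgebras of $\gl_N=\gl(V)$. As in \cite{MST}, their structure in large characteristic is imported from characteristic zero. Put
$$T_D=\bigoplus_{a+b\le D}V^{\otimes a}\otimes (V^*)^{\otimes b}.$$

\begin{Lemma}\label{structure}
For each $N$ there are $p_1\ge\max(N,5)$ and $D\geq 1$ such that, if $p>p_1$, every subalgebra $\h\subseteq\gl_N(\k)$ has a decomposition $\h=\s\oplus\fr$ with the following properties.
\begin{enumerate}
\item $\fr$ is an ideal, and $\s$ is a subalgebra with a Chevalley basis $\{e_\alpha,h_i\}$ for a root system of rank less than $N$. The $e_\alpha$ are nilpotent and the $h_i$ are diagonalisable with eigenvalues in $\{0,\pm1,\dots,\pm N\}$.
\item The nilpotent matrices in $\fr$ form a subspace $\n$ containing $[\h,\fr]$.
\item $\h':=\s\oplus\n$ is the annihilator in $\gl_N$ of the space of $\h'$-invariants in $T_D$.
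\end{enumerate}
\end{Lemma}
\begin{proof}
Over an algebraically closed field of characteristic zero, any Levi decomposition satisfies (1) and (2). Moreover $\h'$ is then the Lie algebra of a closed subgroup generated by unipotent subgroups. This group has no non-trivial characters, so by Chevalley's theorem it is the stabiliser of a vector in a rational $GL_N$-module. Hence (3) holds for some $D$.

For fixed $N$ and $D$, the existence of such a decomposition is a first-order property $P_D$ of a spanning set of $\h$, and $P_D$ implies $P_{D+1}$. If the lemma were false, then for each $j$ there would be a subalgebra in characteristic greater than $j$ failing $P_j$. A non-principal ultraproduct of these would be a subalgebra in characteristic zero failing every $P_D$.
\end{proof}

Suppose that $p>p_1$ and that $\h$ is restricted. By (1), $\s$ is a restricted subalgebra, isomorphic to the Lie algebra of a simply connected semisimple group for which $p$ is very good. Since $\s$ has trivial centre, $\fr$ is restricted, and so it is closed under Jordan decomposition. The $p$-mapping vanishes on $\n$. It follows that $\h'$ is a restricted ideal and that $\h/\h'\cong\fr/\n$ is a torus.

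For such an $\s$ and any $\chi\in\s^*$, Premet \cite{Pr} proved that $p^{d(\chi)}$ divides the dimension of every finite dimensional $U_\chi(\s)$-module. Premet and Topley \cite{PT} proved that there is a module of dimension exactly $p^{d(\chi)}$. We need both statements for $\h$. The reduction is the usual Mackey procedure of the orbit method (compare \cite{Di,SF}), and we include it without claiming priority. See \cite{SM} for other recent work on simple modules of restricted Lie algebras.

\begin{Proposition}\label{small}
Let $p>p_1$, let $\h\subseteq\gl_N(\k)$ be restricted and let $\chi\in\h^*$. Every simple $U_\chi(\h)$-module has dimension divisible by $p^{d(\chi)}$, and one of them has dimension $p^{d(\chi)}$.
\end{Proposition}
\begin{proof}
We use induction on $\dim\h$. Orthogonal complements are taken with respect to $B_\chi$. If $\fa$ is an ideal then $\fa^\perp$ is the stabiliser of $\chi|_\fa$, so it is a restricted subalgebra. Let $\fk$ be the largest ideal of $\h$ contained in $\n\cap\ker\chi$. It acts nilpotently on each simple $U_\chi(\h)$-module, and therefore as zero.

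\emph{Case 1: there is an ideal $\fa\subseteq\n$ of $\h$ with $\fa\subseteq\fa^\perp\neq\h$.} Put $\h_1=\fa^\perp$ and let $c$ be its codimension. The radical of $B_\chi$ on $\h_1$ is $\fa+\h_\chi$, so $d(\chi)=c+d(\chi|_{\h_1})$. Inducing a module of dimension $p^{d(\chi|_{\h_1})}$ from $\h_1$ gives a module of dimension $p^{d(\chi)}$.

Let $P$ be a simple $U_\chi(\h)$-module. Since $[\fa,\fa]\subseteq\fk$, the nilpotent operators $a-\chi(a)$, $a\in\fa$, commute on $P$. Their common kernel $P_1$ is a non-zero $\h_1$-submodule, and we obtain a surjection
$$U_\chi(\h)\otimes_{U_\chi(\h_1)}P_1\longrightarrow P.$$
Choose a basis $v_1,\dots,v_c$ of a complement to $\h_1$, and $a_i\in\fa$ with $B_\chi(a_i,v_j)=\delta_{ij}$. Filter the induced module by degree in the $v_j$. Then $a_i-\chi(a_i)$ lowers degree by one and induces $\partial/\partial v_i$ on the graded space $\k[v_1,\dots,v_c]/(v_j^p)\otimes P_1$. Hence every non-zero submodule meets $1\otimes P_1$, and the surjection is an isomorphism. So $\dim P=p^c\dim P_1$, which is divisible by $p^{d(\chi)}$.

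Assume now that Case 1 does not occur, and let bars denote quotients by $\fk$. If $\bar\fa\subseteq\bar\n$ is an abelian ideal of $\bar\h$, then $[\bar\h,\bar\fa]\subseteq\bar\fa\cap\ker\chi$. This intersection is thus an ideal, so it is zero. Therefore $\bar\fa$ is central in $\bar\h$ and $\chi$ is injective on it. In particular, if $\bar\n\ne0$ then the centre of $\bar\n$ is a line $\k z$, central in $\bar\h$, with $\chi(z)=1$. The second centre of $\bar\n$ commutes with $[\bar\n,\bar\n]$, so its intersection with $[\bar\n,\bar\n]+\k z$ is an abelian ideal of $\bar\h$, and hence equals $\k z$. A non-zero ideal of the nilpotent algebra $\bar\n/\k z$ meets the centre, so $[\bar\n,\bar\n]\subseteq\k z$. Thus $B_\chi$ is non-degenerate on $E:=\bar\n\cap\ker\chi$. Write $\dim E=2e$, with $e=0$ if $\bar\n=0$.

\emph{Case 2: $e>0$.} Put $\h_1=\n^\perp$. Then $\bar\h=\bar\h_1\oplus E$ is an orthogonal sum, so $d(\chi)=e+d(\chi|_{\h_1})$, and $\bar\h_1$ acts on $E$ through $\fsp(E)$. The algebras $U'=U_\chi(\bar\h)/(z-1)$ and $U'_1=U_\chi(\bar\h_1)/(z-1)$ have the same simple modules as $U_\chi(\h)$ and $U_\chi(\h_1)$, because $(z-1)^p=0$.

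The subalgebra $W\subseteq U'$ generated by $E$ is a Weyl algebra modulo the relations $v^p=0$, $v\in E$, so $W\cong\Mat_{p^e}(\k)$. Symmetrised quadratic expressions give a Lie homomorphism $\theta:\fsp(E)\to W$ with $[\theta(a),v]=a(v)$. The $p$-semilinear map $a\mapsto\theta(a)^p-\theta(a^p)$ vanishes when $a$ has rank one, since then $a^2=0$ and $\theta(a)\in\k v^2$ for some $v\in E$. These elements span $\fsp(E)$, so $\theta$ is restricted. It follows that $x\mapsto x-\theta(\ad x|_E)$ defines a homomorphism from $U_1'$ to the centraliser of $W$ in $U'$. The resulting map $W\otimes U_1'\to U'$ is surjective, and both sides have dimension $p^{\dim\bar\h-1}$. So $U'\cong\Mat_{p^e}(U_1')$ and the inductive hypothesis applies.

\emph{Case 3: $e=0$.} Now $\bar\n$ is central in $\bar\h$, so $(\ad r)^2=0$ on $\bar\h$ for each $r\in\fr$. The semisimple part of $r$ is a linear combination of the powers $r^{p^i}$ with $i\ge1$, so it acts as zero on $\bar\h$. So does the nilpotent part, which lies in $\n$. Hence $\bar\fr$ is central, and $U_\chi(\bar\h)=U_\chi(\s)\otimes U_\chi(\bar\fr)$ with the second factor commutative. Since $d(\chi)=d(\chi|_\s)$, the results of \cite{Pr,PT} finish the proof.
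\end{proof}

The next result says that a large family of small modules forces a large cocentre. It holds for every restricted Lie algebra. A similar comparison of multiplicities is used for $\D$-modules in \cite{Bi}.

\begin{Proposition}\label{family}
Let $Y\subseteq\g^*$ be an irreducible closed cone. Suppose that for each $\eta\in Y$ there is a non-zero $U_\eta(\g)$-module of dimension at most $t$. Then $\dim H_\chi(\g)\ge p^{\dim Y}/t^2$ for all $\chi\in Y$.
\end{Proposition}
\begin{proof}
Let $\fp\subseteq S(\g)$ be the ideal of $Y$, let $\fq=\xi(\fp)$, and let $F$ be the fraction field of $R:=Z_p(\g)/\fq$. Let $I\subseteq U(\g)$ be the intersection of the annihilators of the given modules. Then $I\cap Z_p(\g)=\fq$, so $(U(\g)/I)\otimes_RF$ is a non-zero finite dimensional $F$-algebra. Let $Q$ be a simple quotient of it and put $\rho=\dim_FQ$.

By the Amitsur--Levitzki theorem $U(\g)/I$ satisfies the standard identity of degree $2t$. This identity is multilinear, so $Q$ satisfies it too, and therefore $Q$ has degree at most $t$ over its centre. By semicontinuity of fibre dimension,
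$$\dim H_\chi(\g)\ \ge\ \dim_F H(\g)\otimes_{Z_p(\g)}F\ \ge\ \dim_FQ/[Q,Q]\ \ge\ \rho/t^2 .$$

It remains to show that $\rho\ge p^{\dim Y}$. Let $h(j)$ be the dimension of the part of $\k[Y]$ of degree at most $j$. For large $j$ it is a polynomial of degree $\dim Y$. Grade $R$ by means of $\xi$, so that $h(j)=\dim R_{\le j}$. Let $\overline U$ be the image of $U(\g)$ in $Q$, with the image $\overline U_j$ of the PBW filtration, and write $\gr\overline U=S(\g)/\fa$.

If $f\in\fp$ is homogeneous then $\xi(f)$ has symbol $f^p$, so the zero set of $\fa$ lies in $Y$. On the other hand $R_{\le j}\subseteq\overline U_{pj}$, so this zero set has dimension at least $\dim Y$. Hence it equals $Y$, and $\fa\subseteq\fp$. This gives $\dim\overline U_{pj}\ge h(pj)$.

Choose an $F$-basis of $Q$ in which all reduced monomials have coordinates in $R$, say in $R_{\le c}$. The space $\overline U_{pj}$ lies in the span of the reduced monomials with coefficients in $R_{\le j}$. Therefore
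$$h(pj)\le\dim\overline U_{pj}\le\rho\,h(j+c).$$
Letting $j\to\infty$ we obtain $\rho\ge p^{\dim Y}$.
\end{proof}

\begin{Corollary}\label{lowerbound}
If $p>p_1$ and $\g\subseteq\gl_N(\k)$ is restricted, then $\dim H_\chi(\g)\ge p^{m(\chi)}$ for all $\chi\in\g^*$.
\end{Corollary}
\begin{proof}
By Lemma~\ref{commuting} the maximum in \eqref{modality} is attained by a cone $Y$. By Proposition~\ref{small} we may take $t=p^{d(Y)}$ in Proposition~\ref{family}.
\end{proof}

\section{Modules over the Weyl algebra and the upper bound}\label{upper}

Let $A$ be a finitely generated domain over $\Z$ whose fraction field $K$ has characteristic zero. Let $\D$ be the Weyl algebra over $A$ on $y_1,\dots,y_n,\partial_1,\dots,\partial_n$, and let $\E=\D[c_1,\dots,c_N]$ with the $c_j$ central. Filter $\E$ by total degree in these $\nu:=2n+N$ generators, so that $\gr\E$ is a polynomial ring. To \emph{shrink} $A$ means to invert a non-zero element. Given a finitely generated $\E$-module with a good filtration, generic freeness lets us shrink $A$ so that the associated graded module, and hence the module itself, is flat over $A$.

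A subscript $\k$ denotes base change along a homomorphism $A\to\k$, where $\k$ is any algebraically closed field of positive characteristic $p$. The algebra $\E_\k$ is free over the central polynomial subalgebra $\cZ=\k[y_i^p,\partial_i^p,c_j^p]$. As in Lemma~\ref{duality}, the coefficient of the top reduced monomial gives an isomorphism of left modules
\begin{equation}\label{frob}
\E_\k\cong\Hom_\cZ(\E_\k,\cZ).
\end{equation}

The point of the following bound is that its exponent is a local dimension. The comparison of $\Ext$ groups in its proof is modelled on Bitoun's treatment of $p$-supports \cite{Bi}.

\begin{Proposition}\label{fibres}
Let $\M$ be a finitely generated left $\E$-module. After shrinking $A$, there is a constant $C$ such that for every $A\to\k$ and every maximal ideal $\m$ in the support of the $\cZ$-module $\M_\k$,
$$\dim_\k\M_\k/\m\M_\k\le C\,p^{\delta},$$
where $\delta$ is the dimension of that support at $\m$.
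\end{Proposition}
\begin{proof}
For a finitely generated $\cZ$-module $P$ put $b(P)=\sum_i\dim\Tor_i^\cZ(P,\cZ/\m)$. We shall bound $b(\M_\k)$.

\emph{Step 1.} Let $\M$ be a finitely generated left or right module with a good filtration, and let $s$ be the Krull dimension of $\gr\M\otimes_AK$. We claim that after shrinking $A$ we have $b(\M_\k)\le C'p^s$, with $C'$ independent of $\k$ and $\m$. (If $\M\otimes_AK=0$, we shrink $A$ so that $\M=0$.)

We may assume that $\gr\M$ is flat over $A$, so that $\gr(\M_\k)=(\gr\M)_\k$. Call the generators $w_1,\dots,w_\nu$. The ideal $\m$ is generated by elements $w_i^p-\lambda_i$ with $\lambda_i\in\k$, and $b(\M_\k)$ is the total dimension of their Koszul homology on $\M_\k$. Filtering the Koszul complex, we see that this is at most the total dimension of the Koszul homology of $w_1^p,\dots,w_\nu^p$ on $(\gr\M)_\k$.

The latter is unchanged by a linear change of the variables $w_i$, since $\k$ has characteristic $p$. By Noether normalisation over $K$, and shrinking $A$, we may therefore assume that $\gr\M$ has a finite resolution by free $A[w_1,\dots,w_s]$-modules, of finite total rank $\beta$. By flatness the resolution remains exact over $\k$. So the Koszul homology of $w_1^p,\dots,w_s^p$ has total dimension at most $\beta p^s$. Adding one element to the sequence at most doubles this dimension, so $C'=2^\nu\beta$ will do.

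\emph{Step 2.} Put $\M^j=\Ext^j_\E(\M,\E)$ for $0\le j\le\nu$. Over $K$, the module $\M^j$ has a good filtration whose associated graded module is a subquotient of $\Ext^j_{\gr\E}(\gr\M,\gr\E)$, and so has dimension at most $\nu-j$ \cite[Appendix~D]{HTT}. By Step 1 we may assume that $b(\M^j_\k)\le C'p^{\nu-j}$ for all these $j$.

Take a resolution of $\M$ by finitely generated free $\E$-modules. Shrink $A$ so that $\M$ and the cokernels of the first $\nu+1$ differentials of the dual complex are flat over $A$. Then $\M^j_\k=\Ext^j_{\E_\k}(\M_\k,\E_\k)$, and by \eqref{frob} this is $\Ext^j_\cZ(\M_\k,\cZ)$. As $\cZ$ is regular of dimension $\nu$, this module vanishes at $\m$ for $j<\nu-\delta$.

Consider the minimal free resolution of the localisation of $\M_\k$ over $\cZ_\m$. Its dual has total rank $b(\M_\k)$, has zero differentials modulo $\m$, and has the localisations of the $\M^j_\k$ as its cohomology. The hyper-Tor spectral sequence now gives
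$$b(\M_\k)\le\sum_{j=\nu-\delta}^{\nu}b(\M^j_\k)\le(\nu+1)C'p^\delta.\qedhere$$
\end{proof}

To apply this we need coordinates in which conjugation is almost linear. Let $\g\subseteq\gl_N(\k)$ be restricted, and let $\O=U_0(\g)^*$ be the coordinate ring of the corresponding infinitesimal group. It is a truncated polynomial ring in $n$ variables. The representation $U_0(\g)\to\End V$ is an element $g\in GL_N(\O)$. We use the truncated logarithm
$$\log a=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}(a-1)^j,$$
which is a group homomorphism on $1+\mathfrak b$ whenever $\mathfrak b$ is an ideal with $\mathfrak b^p=0$ in a commutative $\k$-algebra.

\begin{Lemma}\label{log}
Let $r\geq 1$ and suppose that $p>\max(p_1,\,rD\dim T_D)$. If $B$ is a quotient of $\O$ over which $(g-1)^r=0$, then $\log g\in\g\otimes B$.
\end{Lemma}
\begin{proof}
On each summand of $T_D\otimes B$ the element $g$ acts as a product of at most $D$ commuting operators $a$ with $(a-1)^r=0$. Hence $(g-1)^{rD}=0$ on $T_D\otimes B$, and the logarithm of the action of $g$ is the action of $\log g\in\gl_N(B)$.

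Let $\g'$ be as in Lemma~\ref{structure} and let $T'$ be the space of $\g'$-invariants in $T_D$. The torus $\g/\g'$ acts faithfully on $T'$. Its restricted characters form an $\F_p$-form $\Gamma$ of $(\g/\g')^*$, which is spanned by the weights of $T'$. Each $\gamma\in\Gamma$ extends to an algebra homomorphism $e^\gamma:U_0(\g)\to\k$. These are elements of $\O$, they satisfy $e^{\gamma+\gamma'}=e^\gamma e^{\gamma'}$, and $g$ acts on the weight space $T'_\gamma$ by $e^\gamma$.

For each weight $\gamma$ of $T'$ we thus have $(e^\gamma-1)^{rD}=0$ in $B$. There are at most $\dim T_D$ weights, so the elements $e^\gamma-1$ generate an ideal of $B$ whose $p$th power is zero. Hence $\gamma\mapsto\log e^\gamma$ is a homomorphism $\Gamma\to B$, that is, an element of $(\g/\g')\otimes B$. Lift it to $x\in\g\otimes B$. Then $\log g-x$ kills $T'$, so it lies in $\g'\otimes B$ by Lemma~\ref{structure}(3).
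\end{proof}

Given matrices $x_1,\dots,x_n$ forming a basis of a Lie algebra, write $y=\sum_iy_ix_i$ for its generic element. Let $\mu_i$ be the linear vector field with $\mu_i(y)=[y,x_i]$, viewed as an element of the Weyl algebra. Let $\sigma_1(a),\dots,\sigma_N(a)$ be the non-leading coefficients of the characteristic polynomial of a matrix $a$. We abbreviate $\sigma_j(y)$ to $\sigma_j$, and write $J$ for the ideal generated by the $\sigma_j$ in the ring of polynomials in the $y_i$. Each $\sigma_j$ commutes with each $\mu_i$.

\begin{Lemma}\label{action}
Let $L\ge0$ and let $p$ be sufficiently large in terms of $N$ and $L$. For every restricted $\g\subseteq\gl_N(\k)$ and every $\chi\in\g^*$ there is a right action of $\D_\k$ on $U_\chi(\g)$, written $u\cdot P$, such that:
\begin{enumerate}
\item $y_i^p$ and $\partial_i^p-\chi(x_i)^p$ act as zero;
\item there are $\mu_i'\in\mu_i+\sum_jJ^{L+2}\partial_j$ with $u\cdot\mu_i'=[u,x_i]$ for all $u\in U_\chi(\g)$.
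\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a linear projection $\pi:\gl_N\to\g$ and define $y_i\in\O$ by $\sum_i y_ix_i=\pi(\log g)$. As functionals on $U_0(\g)$ these satisfy $y_i(1)=0$ and $y_i(x_j)=\delta_{ij}$. Hence $\O=\k[y_1,\dots,y_n]/(y_i^p)$. Let $\partial_i\in\Der\O$ be the partial derivatives.

The commutative algebra $U(\g)^*$ contains $\O$. For $x\in\g$ it has derivations $x^{\rm l}$ and $x^{\rm r}$, defined by $(x^{\rm l}\phi)(u)=\phi(ux)$ and $(x^{\rm r}\phi)(u)=\phi(xu)$. The restrictions of the $x_j^{\rm l}$ form an $\O$-basis of $\Der\O$. Writing a derivation of $\O$ as $\sum_jf_jx_j^{\rm l}$, we extend it to $U(\g)^*$. This gives an $\O$-linear Lie homomorphism $\nabla:\Der\O\to\Der U(\g)^*$. With $S$ denoting the antipode, we have $xu=\sum u_{(1)}\ad(Su_{(2)})(x)$. The matrix coefficients of the adjoint representation lie in $\O$, so this identity shows that $x^{\rm r}$ is in the image of $\nabla$.

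The subspace $U_\chi(\g)^*$ of $U(\g)^*$ is stable under $\O$ and the $x^{\rm l}$. So the $y_i$ and the $\nabla(\partial_i)$ make it a left $\D_\k$-module, and we give $U_\chi(\g)$ the transposed action. By the formulas of Jacobson and Hochschild for $p$th powers, the map $\theta\mapsto\nabla(\theta)^p-\nabla(\theta^p)$ is $p$-semilinear over $\O$. Write $\partial_i=\sum_jf_{ij}x_j^{\rm l}$. Then $f_{ij}\equiv\delta_{ij}$ modulo the maximal ideal, so $f_{ij}^p=\delta_{ij}$. Since $\partial_i^p=0$ on $\O$, we get $\nabla(\partial_i)^p=(x_i^{\rm l})^p-(x_i^{[p]})^{\rm l}$, which acts on $U_\chi(\g)^*$ as $\chi(x_i)^p$. This proves (1).

The transpose of $u\mapsto[u,x_i]$ is $\mu_i':=x_i^{\rm l}-x_i^{\rm r}$, which equals $\sum_j\mu_i'(y_j)\nabla(\partial_j)$. We have $\mu_i'(g)=[g,x_i]$, and so $\mu_i'(y)=\pi[\log g,x_i]$. Let $J'\subseteq\O$ be the ideal generated by the $\sigma_j(\log g)$. By the Cayley--Hamilton theorem, $(\log g)^{N(L+2)}$ vanishes modulo $(J')^{L+2}$. So does $(g-1)^{N(L+2)}$, because $\log g$ is the product of $g-1$ and an invertible polynomial in $g$. Lemma~\ref{log} now gives
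$$\log g\equiv y\pmod{(J')^{L+2}}.$$
Hence $\sigma_j(\log g)\equiv\sigma_j(y)$ modulo $(J')^2$, and $J'=J\O$ by Nakayama's lemma. It follows that $\mu_i'(y)\equiv[y,x_i]$ modulo $J^{L+2}\O$, which is (2).
\end{proof}

The module $\M$ in the next proof is familiar from Harish-Chandra's theory of invariant distributions, and it is closely related to the module that represents Poisson traces in \cite{ES}. The $\mu_i'$ agree with the $\mu_i$ only to finite order along the nilpotent matrices, so we replace $\M$ by a degeneration which does not see the difference.

\begin{Theorem}\label{upperbound}
For each $N$ there are $p_2$ and $C$ such that $\dim H_\chi(\g)\le Cp^{m(\chi)}$ whenever $p>p_2$, $\g\subseteq\gl_N(\k)$ is restricted and $\chi\in\g^*$.
\end{Theorem}
\begin{proof}
Fix $n\le N^2$. Bases of $n$-dimensional subalgebras of $\gl_N$, together with their structure constants, are parametrised by a scheme of finite type over $\Z$. By Noetherian induction it is enough to find constants which work on a non-empty open subset of each integral closed subscheme. A subscheme which does not dominate $\Spec\Z$ involves only one prime. So we may suppose that the basis and the structure constants are defined over a domain $A$ as above, and we may shrink $A$.

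Let $\M=\D/\sum_i\D\mu_i$. We make it an $\E$-module by letting $c_j$ act as right multiplication by $\sigma_j$. Put $\fc=(c_1,\dots,c_N)$ and
$$\G=\bigoplus_{l\ge0}\fc^l\M/\fc^{l+1}\M .$$
This is the quotient of $\E$ by a left ideal. That ideal is generated by finitely many elements which are homogeneous in the $c_j$, say of degrees at most $L$. If $\sum_{|\alpha|=l}P_\alpha c^\alpha$ is one of these generators, with $P_\alpha\in\D$, then
\begin{equation}\label{relation}
\sum_{|\alpha|=l}P_\alpha\sigma^\alpha\in\sum_i\D\mu_i+\D J^{l+1}.
\end{equation}
Shrink $A$ so that $\G$ is flat over $A$ and satisfies Proposition~\ref{fibres}. Then $\G_\k$ is the associated graded module of the $\fc$-adic filtration of $\M_\k$.

Now take $A\to\k$ such that the resulting Lie algebra $\g$ is a restricted subalgebra and $p$ is large enough for Lemma~\ref{action}. Let $\m=(y_i^p,\ \partial_i^p-\chi(x_i)^p,\ c_j^p)\subseteq\cZ$. By Proposition~\ref{fibres}, the theorem follows from the two claims below.

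\emph{Claim 1: the support of $\G_\k$ has dimension at most $n+m(\chi)$ at $\m$.} Let $\theta=\sum_jf_j\partial_j$ be a vector field and let $\theta^{[p]}$ be its $p$th power as a derivation. In $\D_\k$ we have $\theta^p-\theta^{[p]}=\sum_jf_j^p\partial_j^p$ \cite[\S1.3]{BMR}. Since $\g$ is restricted, $\mu_i^{[p]}$ is a linear combination of $\mu_1,\dots,\mu_n$. So the central element $\mu_i^p-\mu_i^{[p]}$ kills $\M_\k$. Identify the maximal ideals of $\k[y_i^p,\partial_i^p]$ with the points of $\g\times\g^*$ by taking $p$th roots of coordinates. Then this central element cuts out the zero set of $q_i$. Also $c_j^p$ acts on $\M_\k$ as $\sigma_j^p\in\k[y_i^p]$. Hence the support of $\M_\k$ is identified with a closed subset of $X$, and by Lemma~\ref{commuting} it has dimension at most $n+m(\chi)$ at $\m$.

Finally, $\M_\k$ is a finite module over the commutative ring $\cZ[c_1,\dots,c_N]$, whose spectrum is homeomorphic to that of $\cZ$. Passing to the associated graded module of the $\fc$-adic filtration does not increase the local dimension \cite[Theorem~15.7]{Ma}. This proves the claim.

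\emph{Claim 2: $\dim H_\chi(\g)\le p^{-n}\dim\G_\k/\m\G_\k$.} Write $U_\chi=U_\chi(\g)$, with the action of Lemma~\ref{action}, so that $H_\chi(\g)=U_\chi/\sum_iU_\chi\cdot\mu_i'$. Let $F^l$ be the image of $U_\chi\cdot J^l$ in $H_\chi(\g)$. Each $\sigma_j^p$ acts as zero, so this is a finite filtration. There is a surjection
$$\psi:U_\chi[c_1,\dots,c_N]\longrightarrow\bigoplus_{l\geq 0}F^l/F^{l+1},\qquad uc^\gamma\longmapsto u\cdot\sigma^\gamma+F^{|\gamma|+1},$$
and it kills the multiples of each $c_j^p$.

For any multi-index $\gamma$ we have
$$\mu_i\sigma^\gamma=\sigma^\gamma\mu_i\in\sigma^\gamma\mu_i'+\sum_jJ^{|\gamma|+L+2}\partial_j\subseteq\D_\k\mu_i'+\D_\k J^{|\gamma|+L+1}.$$
So $U_\chi\cdot\mu_i\sigma^\gamma$ maps into $F^{|\gamma|+L+1}$. Combining this with \eqref{relation} and $l\le L$, we see that $u\cdot\sum_\alpha P_\alpha\sigma^{\alpha+\gamma}$ maps into $F^{|\gamma|+l+1}$ for every $u\in U_\chi$. In other words, $\psi$ kills $uc^\gamma\cdot\sum_\alpha P_\alpha c^\alpha$. Therefore $\psi$ factors through
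$$U_\chi\otimes_{\D_\k}\G_\k/\m\G_\k .$$
The algebra $\D_\k/(y_i^p,\partial_i^p-\chi(x_i)^p)$ is isomorphic to $\Mat_{p^n}(\k)$, and $U_\chi$ is its simple right module because $\dim U_\chi=p^n$. So the last space has dimension $p^{-n}\dim\G_\k/\m\G_\k$, as required.
\end{proof}

\section{The proof of the main theorem}\label{proof}

We can now assemble the results of the previous sections.

\begin{proof}
By \cite[Theorem~1.1]{MST} there is $p_3$, depending only on $N$, such that
$$M(\g)=p^{\frac12(n-\ind\g)}$$
for every restricted $\g\subseteq\gl_N(\k)$ when $p>p_3$. Put $p_0=\max(p_1,p_2,p_3)$ and let $p>p_0$. Corollary~\ref{lowerbound} and Theorem~\ref{upperbound} give
$$p^{m(\chi)}\le\dim H_\chi(\g)\le Cp^{m(\chi)},$$
which is the assertion about the cocentre.

Suppose that $\g$ is unimodular. Then $\dim Z_\chi(\g)=\dim H_\chi(\g)$ by Lemma~\ref{duality}, and this proves (1). Corollary~\ref{freerank} gives $\dim\varphi_\chi(Z(\g))\le p^{\ind\g}$. By Proposition~\ref{small}, the least dimension of a simple $U_\chi(\g)$-module is $p^{d(\chi)}$. This equals $M(\g)$ if and only if $\chi$ is regular, so Theorem~\ref{criterion} completes the proof of (2).
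\end{proof}

\begin{Remark}
Let $\g$ consist of the strictly upper triangular matrices of size $N=3r$, divided into blocks of size $r$. Let $\bar\g$ be the quotient by the top right block. It is the semidirect product of the diagonal blocks, of total dimension $3r(r-1)/2$, with an abelian ideal of dimension $2r^2$. Taking $Y=\bar\g^*$ in \eqref{modality}, we find $d(Y)\le 3r(r-1)/2$ and $m(0)\ge r(r+3)/2$. For large $p$ it follows that $\dim Z_0(\g)\ge p^{N^2/18}$, whereas the image of $\varphi_0$ has dimension at most $p^{N/2}$.
\end{Remark}

\begin{Remark}\label{sharp}
Both hypotheses of the main theorem are needed.

Let $\g$ have basis $h,e$ with $[h,e]=e$, $h^{[p]}=h$ and $e^{[p]}=0$. This is a restricted subalgebra of $\gl_2$ which is not unimodular. An element of $U_0(\g)$ commuting with $h$ is a polynomial in $h$, and it commutes with $e$ only if it is constant. So $Z_0(\g)=\k$ and $\varphi_0$ is surjective, although $0$ is not regular and $m(0)=1$.

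Now let $\g$ have basis $x,y,z_1,z_2$, with $z_1,z_2$ central and $[x,y]=z_1-\lambda z_2$ for some $\lambda\notin\F_p$. Put $x^{[p]}=y^{[p]}=0$ and $z_i^{[p]}=z_i$. This algebra is unimodular and $m(0)=3$. However $U_0(\g)$ is the product of $p^2-1$ matrix algebras and $\k[x,y]/(x^p,y^p)$, so $\dim Z_0(\g)=2p^2-1<p^3$. Thus $p$ must be large with respect to the dimension of a faithful restricted representation, and not merely with respect to $\dim\g$.
\end{Remark}

\end{document}
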